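\documentclass[10pt]{article}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\title{Monotone volume formulas for complete geometric flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\scal}[1]{\langle #1\rangle}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\vol}{vol}
\newcommand{\D}{\nabla}
\newcommand{\Lap}{\triangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\dt}{\partial_t}
\newcommand{\ds}{\partial_s}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sS}{\mathcal{S}}
\newcommand{\sD}{\mathcal{D}}
\newcommand{\bl}{\bar\ell}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}
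\begin{document}
\maketitle

\begin{abstract}
Let $g(t)$ solve $\dt g_{ij}=-2S_{ij}$ and satisfy M\"uller's condition
$\sD\geq0$. On a closed manifold, M\"uller showed that a forwards and a
backwards reduced volume are monotone. We prove this for all flows with
complete time slices, assuming no bound on the curvature or on $S_{ij}$, and
we determine the equality case. In particular, Perelman's reduced volume is
monotone along every complete Ricci flow, and every such flow is
$\sL$-complete in the sense of Cheng and Zhang. The main tool is a sharp
comparison between the distance in $g(0)$ and lengths in the space-time metric
$g+(S+\frac{n}{2t})dt^2$. It also gives a Gaussian lower bound for the
backwards reduced distance, with the optimal leading constant and without any
non-collapsing assumption.
\end{abstract}

\section{Introduction and formulation of the main result}\label{S1}
Let $M$ be a connected $n$-manifold without boundary, compact or not. We
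consider Riemannian metrics $g(t)$, smooth on $M\times[0,T]$, and write their
evolution as
\begin{equation}\label{flow}
\dt g_{ij}=-2S_{ij}.
\end{equation}
We denote the tensor $S_{ij}$ by $\sS$, its trace by $S$, the distance of
$g(t)$ by $d_t$, and the heat operator $\dt-\Lap$ by $\Box$. The next three
definitions are due to M\"uller \cite{Mu}. For the Ricci flow, the first two
go back to Feldman, Ilmanen and Ni \cite{FIN} and to Perelman \cite{Pe}. Fix a
point $p\in M$.

\begin{definition}[forwards reduced distance and volume]
For $0<t_1\leq T$ and $\gamma:[0,t_1]\to M$, put
\[
\sL_f(\gamma):=\int_0^{t_1}\sqrt t\,\big(S+\abs{\dot\gamma}^2\big)\,dt,\qquad
\ell_f(q,t_1):=\frac1{2\sqrt{t_1}}\inf_\gamma\sL_f(\gamma),
\]
where $\gamma$ runs over the curves from $p$ to $q$. For measurable
$A\subset M$, put
\[
V_f(A,t):=\int_A(4\pi t)^{-n/2}e^{\ell_f(q,t)}\,dV(q),\qquad V_f(t):=V_f(M,t).
\]
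\end{definition}

\begin{definition}[backwards reduced distance and volume]
Let $\tau=T-t$. For $0<\tau_1\leq T$ and $\gamma:[0,\tau_1]\to M$, put
\[
\sL_b(\gamma):=\int_0^{\tau_1}\sqrt\tau\,\big(S+\abs{\dot\gamma}^2\big)\,d\tau,
\qquad \ell_b(q,\tau_1):=\frac1{2\sqrt{\tau_1}}\inf_\gamma\sL_b(\gamma),
\]
again over the curves from $p$ to $q$, and
\[
V_b(A,\tau):=\int_A(4\pi\tau)^{-n/2}e^{-\ell_b(q,\tau)}\,dV(q),\qquad
V_b(\tau):=V_b(M,\tau).
\]
\end{definition}
Here curves are of class $H^1$ as functions of $\sqrt t$ or $\sqrt\tau$.
Smooth curves give the same infima.

\begin{definition}
With $E:=2\diver\sS-\D S$, we set for a tangent vector $X$
\begin{equation}\label{D}
\sD(X):=\Box S-2\abs{\sS}^2+2\scal{E,X}+2(\Ric-\sS)(X,X).
\end{equation}
We write $\sD\geq0$ if $\sD(X)\geq0$ for all $X$ at all points and times.
\end{definition}
\noindent\emph{Remark.} Taking $X=0$ and letting $\abs X\to\infty$, we see
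that $\sD\geq0$ implies
\begin{equation}\label{conseq}
\Box S\geq2\abs{\sS}^2\geq\tfrac2nS^2\qquad\text{and}\qquad\Ric\geq\sS.
\end{equation}

Theorem 1.4 of \cite{Mu} says that if $M$ is closed and $\sD\geq0$, then
$V_f(t)$ and $V_b(\tau)$ are non-increasing. On a non-compact manifold the
metrics at different times need not be comparable, so curves of bounded
$\sL$-length might leave every compact set. Earlier results exclude this by
assumption. For $V_b$, Ye \cite{Ye} treats complete Ricci flows with $\Ric$
bounded below, and Yokota \cite{Yo1,Yo2} treats a class of complete super Ricci
flows with $\sS$ bounded below. Cheng and Zhang \cite{CZ} take the existence
and compact containment of $\sL_b$-minimizers as a hypothesis, called
\emph{$\sL$-completeness}. Recently, Huang and Peng \cite{HP1,HP2} proved
entropy monotonicity and pseudolocality for complete Ricci flows without
curvature bounds, by a method that bypasses the reduced distance. Our main
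result is that completeness alone suffices for the reduced distances and
volumes. To our knowledge this is new even for the Ricci flow.

\begin{theorem}[monotonicity of the reduced volumes on complete flows]\label{main}
Let $g(t)$ solve \eqref{flow} with $\sD\geq0$, and assume that $g(t)$ is
complete for $0<t<T$.
\begin{enumerate}
\item[(a)] Both reduced distances are finite and continuous in $q$, and the
infima defining them are attained. For a fixed end time, the minimizers whose
two endpoints range over a compact set all lie in a compact set.
\item[(b)] The function $V_b(\tau)$ is non-increasing and at most $1$, and
$V_f(t)\in(0,\infty]$ is non-increasing. Moreover, let $(s,V)$ stand for
$(t,V_f)$ or $(\tau,V_b)$, let $0<s_1\leq T$, and let $A\subset M$ be compact.
Denote by $A_s$ the set of points $\gamma(s)$, where $\gamma:[0,s_1]\to M$ is a
minimizer from $p$ to a point of $A$. Then $A_s$ is compact, and $V(A_s,s)$ is
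finite and non-increasing in $s\in(0,s_1]$.
\item[(c)] If $V_b(\tau_0)=V_b(\tau_1)$ for some $0<\tau_0<\tau_1\leq T$, then
for $\tau\in[0,\tau_1]$ the flow is the static Euclidean space $\RR^n$. The
function $V_f$ is strictly decreasing wherever it is finite.
\end{enumerate}
\end{theorem}
The local statement in (b) is the substance of the forwards case, since
$V_f=\infty$ already on $\RR^n$.

The paper is arranged as follows. Section \ref{S2} contains examples, which
also show that completeness cannot be dropped and that the coefficient of
$\abs\sS^2$ in \eqref{D} cannot be improved. In Section \ref{S3} we prove the
estimate on which everything else rests. It says that no path through later
times is a shortcut between two points of the initial slice, if lengths are
measured in $g+(S+\frac n{2t})dt^2$.

\begin{theorem}[distance comparison]\label{dist}
Let $g(t)$ solve \eqref{flow} with $\sD\geq0$ and be complete for
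$0\leq t\leq T$. Then $S+\frac n{2t}\geq0$, and any two absolutely continuous
curves $\gamma_1,\gamma_2:[0,T]\to M$ satisfy
\begin{equation}\label{eqdist}
d_0\big(\gamma_1(0),\gamma_2(0)\big)\leq d_T\big(\gamma_1(T),\gamma_2(T)\big)
+\sum_{i=1}^2\int_0^T\sqrt{\abs{\dot\gamma_i}^2+S(\gamma_i(t),t)+\frac n{2t}}\;dt.
\end{equation}
\end{theorem}

\begin{corollary}\label{gauss}
In the setting of Theorem \ref{dist}, let $0<\tau\leq T$ and $K\geq0$ be such
that $S\geq-K$ on $M\times[T-\tau,T]$. (For $\tau<T$ one can always take
$K=\frac n{2(T-\tau)}$.) Then for all $q_1,q_2\in M$,
\[
\frac{d_{T-\tau}(q_1,q_2)}{2\sqrt\tau}\leq
\sqrt{\ell_b(q_1,\tau)+\tfrac13K\tau}+\sqrt{\ell_b(q_2,\tau)+\tfrac13K\tau}+\sqrt{2n}.
\]
\end{corollary}
Thus $\ell_b(q,\tau)\geq(1-o(1))\,d_{T-\tau}^2(p,q)/4\tau$ as $q\to\infty$,
which is optimal on $\RR^n$. Quadratic lower bounds for $\ell_b$ and distance
estimates in terms of scalar curvature are known for the Ricci flow under a
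curvature sign condition \cite{Ye}, or with constants depending on an entropy
bound \cite{BZ,Ba,WZ}. No such dependence occurs here.

In Section \ref{S4} we use Theorem \ref{dist} to confine curves of bounded
$\sL$-length, which gives part (a) of Theorem \ref{main}. Parts (b) and (c)
are proved in Section \ref{S5}.

\section{Some examples}\label{S2}
\paragraph{i) The static case.}
If $\sS=0$, then $\sD\geq0$ means $\Ric\geq0$, and $\ell_b=d^2(p,\cdot)/4\tau$.
Consider the flat incomplete metric $dr^2+r^2d\theta^2$ on
$(0,\infty)\times\RR/4\pi\mathbb Z$. Since $\abs{d(p,\cdot)-r}\leq r(p)$, we
have $V_b(\tau)\to2$ as $\tau\to\infty$, whereas $V_b(\tau)\to1$ as
$\tau\to0$. So Theorem \ref{main} fails without completeness.

\paragraph{ii) The Ricci flow.}
If $\sS=\Ric$, then $\sD\equiv0$. By Theorem \ref{main}(a), applied on
subintervals, every complete Ricci flow is $\sL$-complete, and by (b)
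Perelman's reduced volume is monotone along it. Instantaneously complete flows
with an incomplete initial metric are covered as well. On a complete ancient
solution, Corollary \ref{gauss} holds with $K=0$.

The constants in Theorem \ref{dist} are sharp. The hyperbolic solutions
$2(n-1)(t+\eps)g_{\mathbb H^n}$ have $S=-\frac n{2(t+\eps)}$, so the
inequality $S+\frac n{2t}\geq0$ fails for any constant smaller than $\frac n2$.
Next, take the cigar $g(t)=(e^{4t}+\abs x^2)^{-1}\abs{dx}^2$ on $\RR^2$. It has
$S(0,t)=4$ and $d_t(0,x)=\operatorname{arsinh}(e^{-2t}\abs x)$. For the
constant curves at $0$ and at $x$, letting $\abs x\to\infty$ turns
\eqref{eqdist} into $2T\leq2T+O(\sqrt T)$ as $T\to\infty$. Hence the
coefficient of $S$ in \eqref{eqdist} cannot be lowered. Finally, for two
antipodal points of the shrinking sphere $2(n-1)(1-t)g_{S^n}$, the limit
$T\to1$ of \eqref{eqdist} reads $\pi\sqrt{2(n-1)}\leq\pi\sqrt{2n}$.

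\paragraph{iii) Coupled flows and the mean curvature flow.}
The pointwise computations in \cite[Section 2]{Mu} give $\sD\geq0$ for List's
flow, for the Ricci flow coupled with harmonic map flow (with a non-negative,
non-increasing coupling function), and for spacelike mean curvature flow in
Minkowski space. Our results apply to all complete solutions of these flows.
No growth condition on the map or on the second fundamental form is needed.

\paragraph{iv) Expanding tori.}
Let $g(t)=(1+t)^{2a}g_0$ on a flat torus, with $a>\frac12$. Then
$\sS=-\frac a{1+t}g$ and
\[
\sD(X)=\frac{na(1-2a)}{(1+t)^2}+\frac{2a}{1+t}\abs X^2\geq-\Big(2-\frac1a\Big)\abs\sS^2.
\]
From $S\geq-na/t$ we get $\ell_f\geq-na$, so $V_f(t)\geq ct^{n(a-1/2)}\to\infty$.
Hence there is no $\eps>0$ for which the hypothesis of Theorem \ref{main} can
be weakened to $\sD\geq-\eps\abs\sS^2$.

\section{Proof of Theorem \ref{dist}}\label{S3}
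In this section $\sD\geq0$, and $g(t)$ is complete for all $t\in[0,T]$. Fix
$o\in M$ and let $\rho(x,t):=d_t(o,x)$. Given $t_0$, $R$ and $\eps>0$, the
metrics $g(t)$ and $g(t_0)$ agree up to a factor $(1+\eps)^2$ on the compact
ball $\{\rho(\cdot,t_0)\leq R\}$ whenever $t$ is close to $t_0$. For such $t$
we have $\rho(\cdot,t)\leq(1+\eps)\rho(\cdot,t_0)$ on that ball, and
$\min\{\rho(\cdot,t_0),R\}\leq(1+\eps)\rho(\cdot,t)$ on $M$. It follows that
\begin{equation}\label{proper}
\rho\text{ is continuous, and every set }\{\rho\leq R\}\subset M\times[0,T]
\text{ is compact.}
\end{equation}

We need a maximum principle without growth assumptions. For the Ricci flow it
comes from Chen's localization argument \cite{Ch} and is stated in
\cite[Proposition 2.2]{HP1}. We include the proof, which is based on
\cite[Lemma 8.3]{Pe} and uses only $\Ric\geq\sS$.

\begin{lemma}\label{mp}
Let $G$ be smooth on $M\times[0,T]$ with $G(\cdot,0)\leq0$. If there is $c>0$
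such that $\Box G\leq-cG^2$ wherever $G>0$, then $G\leq0$.
\end{lemma}
\begin{proof}
By \eqref{proper}, $\Ric\leq\kappa g$ on $\{\rho\leq1\}$ for some
$\kappa\geq0$. Suppose that $r_0:=\rho(x_0,t_0)\geq1$. Let
$\alpha:[0,r_0]\to M$ be a minimal unit speed $g(t_0)$-geodesic from $o$ to
$x_0$, and let $\phi(r)=\min\{r,1\}$. Extend each small $w\in T_{x_0}M$ to a
parallel field $w(r)$ along $\alpha$. Define $\tilde\rho(\exp_{x_0}w,t)$ to be
the $g(t)$-length of the curve $r\mapsto\exp_{\alpha(r)}(\phi(r)w(r))$, where
$\exp$ refers to $g(t_0)$. Near $(x_0,t_0)$ the function $\tilde\rho$ is smooth
and $\tilde\rho\geq\rho$. At $(x_0,t_0)$ we have $\tilde\rho=\rho$ and
$\abs{\D\tilde\rho}=1$, and the second variation formula and $\Ric\geq\sS$ give
\[
\Box\tilde\rho=-\int_0^{r_0}\sS(\alpha',\alpha')\,dr
-\int_0^{r_0}\big((n-1)\phi'^2-\phi^2\Ric(\alpha',\alpha')\big)dr
\geq-(n-1)-\kappa.
\]

Choose a smooth non-increasing function $\psi$ with $\psi=1$ on $(-\infty,1]$,
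$\psi=0$ on $[2,\infty)$ and $\psi'^2\leq C\psi$. Assume that $G$ is positive
somewhere. For large $R\geq1$, the function $\psi(\rho/R)G$ attains a positive
maximum at some $(x_0,t_0)$ with $t_0>0$. If $\rho(x_0,t_0)<R$, then
$\Box G\geq0$ there, which is impossible. Otherwise put
$\eta=\psi(\tilde\rho/R)$. Then $\eta G$ has a local maximum at $(x_0,t_0)$
with the same value. At this point $\Box\eta\leq C/R$ and
$\abs{\D\eta}^2\leq C\eta/R^2$, with $C$ independent of $R$, and
$\eta\D G=-G\D\eta$. Hence
\[
0\leq\Box(\eta G)=\eta\Box G+G\Box\eta+2G\,\frac{\abs{\D\eta}^2}{\eta}
\leq-c\eta G^2+\frac{CG}R.
\]
So the maximum is at most $C/(cR)$, and $R\to\infty$ gives a contradiction.
\end{proof}

The idea of controlling distances through a bound for the time derivative of a
heat solution in terms of scalar curvature is due to Bamler and Zhang
\cite{BZ}. On complete Ricci flows with $S\geq-K$, Huang and Peng
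\cite[Lemma 3.1]{HP2} prove
$\abs{\dt u}\leq\sup\abs{\Lap f}+2\sup\abs{\D f}\sqrt{S+K}$ for the solution
with initial value $f$. The following version is sharp and involves no second
derivatives of $f$. In the static case it follows from an inequality of Bakry
and Ledoux \cite{BL}.

\begin{lemma}\label{heat}
Let $f\in C_c^\infty(M)$ with $\abs{\D f}_{g(0)}\leq1$. There is a smooth
solution of $\Box u=0$ on $M\times[0,T]$ with $u(\cdot,0)=f$ such that, for
$t>0$,
\begin{equation}\label{eqheat}
\abs{\D u}\leq1,\qquad S+\frac n{2t}\geq0,\qquad
(\dt u)^2\leq\big(1-\abs{\D u}^2\big)\Big(S+\frac n{2t}\Big).
\end{equation}
\end{lemma}
\begin{proof}
Solve the Dirichlet problem on an exhaustion of $M$. By the maximum principle
and local parabolic estimates, a subsequence converges to a smooth solution $u$
on $M\times[0,T]$ with $\abs u\leq m:=\max\abs f$. Under \eqref{flow} the
Laplacian evolves by
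\begin{equation}\label{dtlap}
(\dt\Lap)w=2\scal{\sS,\D^2w}+\scal{E,\D w}.
\end{equation}
Together with Bochner's formula, this gives
\begin{equation}\label{boch}
\Box\abs{\D u}^2=-2\abs{\D^2u}^2-2(\Ric-\sS)(\D u,\D u),\qquad
\Box\Lap u=2\scal{\sS,\D^2u}+\scal{E,\D u}.
\end{equation}

\emph{Step 1.} For $B>7m^2$ let $G=(B+u^2)\abs{\D u}^2-(B+m^2)$. Then
$G(\cdot,0)\leq0$ and
\[
\Box G\leq-2(B+u^2)\abs{\D^2u}^2-2\abs{\D u}^4+8\abs u\abs{\D u}^2\abs{\D^2u}
\leq-\abs{\D u}^4.
\]
Where $G>0$ we have $\abs{\D u}^2\geq G/(B+m^2)$. Lemma \ref{mp} gives
$G\leq0$, and $B\to\infty$ gives $\abs{\D u}\leq1$.

\emph{Step 2.} Fix $\mu\neq0$ and put $b=\mu t$ and
$Q=\abs{\D u}^2+2b\Lap u-b^2S$. For $t>0$, \eqref{boch} and \eqref{D} yield
\[
\Box Q=2\mu(\Lap u-bS)-2\abs{\D^2u-b\sS}^2-b^2\,\sD(-\D u/b).
\]
(Up to rescaling $u$, this identity underlies the Bochner inequalities of Flaim
and Hupp \cite{FH}.) To apply Lemma \ref{mp}, we add a little more of the
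gradient term. For $0<\eps<1$ let
\[
G=Q+\eps\abs{\D u}^2-(1+\eps)-\frac{n\mu^2t}{2(1-\eps)},\qquad
y=\Lap u-bS,\qquad z=\Lap u.
\]
Using $\sD\geq0$ and taking traces in the squares, we find
\[
\Box G\leq2\mu y-\frac2ny^2-\frac{2\eps}nz^2-\frac{n\mu^2}{2(1-\eps)}
\leq-\frac{2\eps}n(y^2+z^2)\leq-\frac\eps n(y+z)^2.
\]
Since $Q=\abs{\D u}^2+b(y+z)$, Step 1 shows that $G\leq b(y+z)$. Therefore
$G(\cdot,0)\leq0$, and $\Box G\leq-\frac\eps{n\mu^2T^2}G^2$ wherever $G>0$. By
Lemma \ref{mp}, $G\leq0$. Letting $\eps\to0$ and using $\Lap u=\dt u$, we
obtain
\[
\Big(S+\frac n{2t}\Big)b^2-2b\,\dt u+1-\abs{\D u}^2\geq0.
\]
At a fixed point with $t>0$, this holds for every $b\in\RR$, because $\mu$ was
arbitrary. So the leading coefficient is non-negative and the discriminant is
non-positive, which proves \eqref{eqheat}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dist}]
The bound for $S$ is part of Lemma \ref{heat}. With $f$ and $u$ as in that
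lemma, \eqref{eqheat} and the Cauchy--Schwarz inequality give, for almost every
$t$,
\[
\Big|\frac d{dt}u(\gamma_i(t),t)\Big|
\leq\abs{\D u}\abs{\dot\gamma_i}+\sqrt{1-\abs{\D u}^2}\sqrt{S+\frac n{2t}}
\leq\sqrt{\abs{\dot\gamma_i}^2+S+\frac n{2t}}.
\]
Since $u(\cdot,T)$ is $1$-Lipschitz for $d_T$, the difference
$f(\gamma_1(0))-f(\gamma_2(0))$ is at most the right hand side of
\eqref{eqdist}. By mollification, the same is true for every compactly
supported $f$ that is $1$-Lipschitz for $d_0$. Now take
$f=\big(d_0(\gamma_1(0),\gamma_2(0))-d_0(\gamma_1(0),\cdot)\big)_+$, whose
support is compact because $g(0)$ is complete.
\end{proof}

\begin{proof}[Proof of Corollary \ref{gauss}]
Let $\gamma_i:[0,\tau]\to M$ run from $p$ to $q_i$ in backwards time $s$. We
apply Theorem \ref{dist} to the flow on $[T-\tau,T]$. The first term on the
right of \eqref{eqdist} vanishes, and the $i$-th integral is at most
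\[
\int_0^\tau\sqrt{\abs{\dot\gamma_i}^2+S+K}\,ds+\int_0^\tau\sqrt{\frac n{2(\tau-s)}}\,ds
\leq\big(2\sqrt\tau\big)^{1/2}\Big(\sL_b(\gamma_i)+\tfrac23K\tau^{3/2}\Big)^{1/2}
+\sqrt{2n\tau}.
\]
Divide by $2\sqrt\tau$ and take the infimum over $\gamma_1$ and $\gamma_2$.
\end{proof}

\section{$\sL_f$-minimizers and $\sL_b$-minimizers}\label{S4}
From now on we assume the hypotheses of Theorem \ref{main}. Applying Theorem
\ref{dist} on $[\eps,T-\eps]$ and letting $\eps\to0$, we get
\begin{equation}\label{Slow}
S\geq-\frac n{2t}\qquad\text{on }M\times(0,T].
\end{equation}
We treat both time directions together. Put $(s,\sigma)=(t,1)$ in the forwards
case and $(s,\sigma)=(\tau,-1)$ in the backwards case, and drop the indices $f$
and $b$. Then $\ds g=-2\sigma\sS$ and $\dt=\sigma\ds$.

\paragraph{Confinement of curves.}
Theorem \ref{dist} controls a curve at a given time only through its later
part. This is enough in both cases, because both endpoints are prescribed.

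\begin{lemma}\label{confine}
Let $0<s_1\leq T$ and $\Lambda\in\RR$, and let $A\subset M$ be compact. There
is a compact set containing every curve $\gamma:[0,s_1]\to M$ with both
endpoints in $A$ and $\sL(\gamma)\leq\Lambda$.
\end{lemma}
\begin{proof}
Let $N$ be a compact neighborhood of $A$. We may assume that $\gamma$ leaves
$N$. All constants below are independent of $\gamma$.

\emph{Step 1: the two ends.} Let $a$ and $a'$ be maximal with
$\gamma([s_1-a,s_1])\subset N$ and $\gamma([0,a'])\subset N$. The metrics
$g(s)$ are uniformly equivalent on $N$, and each of these two pieces joins $A$
to $\partial N$. So on each piece $\int\abs{\dot\gamma}\,ds\geq\delta$ for some
$\delta>0$. With $\mathcal K:=\int_0^{s_1}\sqrt s\,\abs{\dot\gamma}^2ds$, the
Cauchy--Schwarz inequality gives
\begin{equation}\label{exit}
\delta^2\leq2\mathcal K\sqrt a,\qquad\delta^2\leq2\mathcal K\sqrt{a'}.
\end{equation}
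By \eqref{Slow}, in either time direction we have
$\sqrt s\,S\geq-C\big(s^{-1/2}+(s_1-s)^{-1}\big)$ for $0<s<s_1$. We use this on
$(0,s_1-a]$, and the boundedness of $S$ over $N$ on $[s_1-a,s_1]$. The result
is
\[
\frac{\delta^2}{2\sqrt a}\leq\mathcal K\leq\Lambda+C+C\log\frac{s_1}a.
\]
Hence $a$ is bounded below and $\mathcal K$ is bounded above. By \eqref{exit},
$a'$ is bounded below as well. So there is $a_0\in(0,s_1/2)$, independent of
$\gamma$, such that $\gamma(s)\in N$ for all $s$ outside the open interval
$I:=(a_0,s_1-a_0)$.

\emph{Step 2: the middle.} In forwards time, $\bar I$ is an interval
$[t_-,t_+]\subset(0,T)$. On it all slices are complete and $S\geq-C$. Outside
$I$, the function $S$ is bounded along $\gamma$. Therefore
$\sL(\gamma)\leq\Lambda$ implies
\[
\int_I\big(\abs{\dot\gamma}^2+\abs S\big)\,ds\leq C.
\]
Parametrize $\gamma$ by $t$, and note that $\gamma(t_+)\in N$. For
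$t_0\in[t_-,t_+)$, apply Theorem \ref{dist} on $[t_0,t_+]$ to $\gamma$ and the
constant curve at a fixed point $o$:
\[
d_{t_0}(o,\gamma(t_0))\leq\max_Nd_{t_+}(o,\cdot)
+\int_{t_-}^{t_+}\Big(\sqrt{\abs{\dot\gamma}^2+\abs S}+\sqrt{\abs{S(o,t)}}\Big)dt
+2\sqrt{2nT}\leq C.
\]
The lemma now follows from \eqref{proper} for the flow on $[t_-,t_+]$.
\end{proof}

\paragraph{Existence of minimizers.}
As in \cite[Section 4]{Mu}, put $\lambda=\sqrt s$ and
$Y=\partial_\lambda\gamma$. Then
$\sL(\gamma)=\int(\frac12\abs Y^2+2\lambda^2S)\,d\lambda$. This Lagrangian is
smooth up to $\lambda=0$ and strictly convex in $Y$, and its Euler--Lagrange
equation is
\begin{equation}\label{geo}
\D_YY=2\lambda^2\D S+4\sigma\lambda\,\sS(Y,\cdot).
\end{equation}
For $v\in T_pM$, let $\gamma_v$ be the maximal solution starting at $p$ with
$Y(0)=2v$. From here on, $\exp_s(v):=\gamma_v(s)$ on the open set of $v$ where
this is defined. Let $\Omega(s_1)$ be the set of $v$ for which $\gamma_v$ exists
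and is minimizing on $[0,s_1]$.

\begin{lemma}\label{exist}
Theorem \ref{main}(a) holds. The map $\exp_{s_1}$ sends $\Omega(s_1)$ onto $M$,
and $\Omega_A:=\Omega(s_1)\cap\exp_{s_1}^{-1}(A)$ is compact for every compact
$A\subset M$. For $0<s<s_1$ we have $\Omega(s_1)\subset\Omega(s)$, and $\exp_s$
is injective on $\Omega(s_1)$, with invertible differential at each point of
this set.
\end{lemma}
\begin{proof}
Deforming a curve slightly near its ends shows that the infimum of $\sL$ is
upper semicontinuous in the pair of endpoints. It is therefore bounded above on
compact sets of pairs. By Lemma \ref{confine}, a minimizing sequence with fixed
endpoints stays in a compact set, where $S$ is bounded and the metrics are
uniformly equivalent. So the infimum is finite, and the direct method produces
a minimizer, which solves \eqref{geo}. The upper bound and Lemma \ref{confine}
also give the compact containment in (a).

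For $v\in\Omega_A$, the curves $\gamma_v$ thus lie in one compact set and
satisfy $\int\abs Y^2d\lambda\leq C$. By \eqref{geo},
$\big|\partial_\lambda\abs Y^2\big|\leq C(1+\abs Y^2)$, so $\abs Y\leq C$ along
all of them. Any sequence $v_k\in\Omega_A$ therefore has a subsequence
converging to some $v$ such that $\gamma_v$ exists on $[0,s_1]$ and
$\gamma_{v_k}\to\gamma_v$ smoothly in $\lambda$. Let $q_k\to q$ be the
endpoints. By upper semicontinuity,
\[
\ell(q,s_1)\leq\frac{\sL(\gamma_v)}{2\sqrt{s_1}}=\lim_{k\to\infty}\ell(q_k,s_1)
\leq\ell(q,s_1).
\]
This shows that $\Omega_A$ is compact and that $\ell(\cdot,s_1)$ is continuous.

Restrictions of minimizers are minimizers. If two minimizers on $[0,s_1]$ meet
at a time $0<s<s_1$, then switching from one to the other at that time gives
another minimizer. It solves \eqref{geo}, so it has no corner, and the two
curves coincide. Finally, by Jacobi's necessary condition, a minimizer has no
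point conjugate to its initial point before time $s_1$. This is the
invertibility of $d\exp_s$.
\end{proof}

\noindent\emph{Remark.} We do not know whether non-minimizing solutions of
\eqref{geo} always extend to all of $[0,T]$, or whether $\ell_f(\cdot,t)$ is
always proper. Neither property is used below.

\section{Proof of Theorem \ref{main}}\label{S5}
It remains to prove (b) and (c). Give $T_pM$ the inner product $g_p$ at $s=0$,
and let $J(v,s)$ be the Jacobian of $\exp_s:T_pM\to(M,g(s))$. Wherever
$\gamma_v(s)$ is defined, put
\[
\bl(v,s):=\frac{\sL(\gamma_v|_{[0,s]})}{2\sqrt s},\qquad
\Phi(v,s):=(4\pi s)^{-n/2}e^{\sigma\bl(v,s)}J(v,s).
\]
If $v\in\Omega(s_1)$ and $0<s\leq s_1$, then $\bl(v,s)=\ell(\exp_sv,s)$. If
moreover $s<s_1$, then $(v,s)\mapsto(\exp_sv,s)$ is a local diffeomorphism
there by Lemma \ref{exist}. We use it to regard $\bl$ and $X=\dot\gamma_v$ as
smooth objects on a small open subset of space-time, and we write
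$\frac d{ds}=\ds+\D_X$.

The next lemma is the Jacobian comparison of \cite{Pe,Mu} written as an
identity. Related formulas appear in the optimal transport approach of
\cite{To,Lo,Hu}.

\begin{lemma}\label{jac}
Let $v\in\Omega(s_1)$ and $h:=\frac d{ds}\log\Phi(v,s)$. For $0<s<s_1$,
\begin{equation}\label{ident}
\frac d{ds}\big(s^{3/2}h\big)=-s^{3/2}\Big(\Big|\D^2\bl-\sigma\sS-\frac g{2s}\Big|^2
+\frac12\sD(-\sigma X)\Big).
\end{equation}
As $s\to0$, we have $s^{3/2}h\to0$ and $\Phi(v,s)\to\pi^{-n/2}e^{\sigma\abs v^2}$.
In particular, $\Phi(v,\cdot)$ is non-increasing on $(0,s_1]$.
\end{lemma}
\begin{proof}
The first variation formula gives $\D\bl=X$, and by definition
$\frac d{ds}(2\sqrt s\,\bl)=\sqrt s\,(S+\abs X^2)$. Hence
\begin{equation}\label{HJ}
2\frac{d\bl}{ds}=S+\abs X^2-\frac\bl s,\qquad
2\ds\bl=S-\abs{\D\bl}^2-\frac\bl s.
\end{equation}
Since $\frac d{ds}\log J=\Lap\bl-\sigma S$, it follows that
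\begin{equation}\label{h}
h=\Lap\bl+\frac\sigma2W-\frac n{2s},\qquad W:=\abs X^2-S-\frac\bl s.
\end{equation}
Take the Laplacian and the gradient of the second equation in \eqref{HJ}. With
\eqref{dtlap} and Bochner's formula, we obtain
\begin{align*}
\tfrac d{ds}\Lap\bl&=-\abs{\D^2\bl}^2+2\sigma\scal{\sS,\D^2\bl}+\sigma\scal{E,X}
-\Ric(X,X)+\tfrac12\Lap S-\tfrac1{2s}\Lap\bl,\\
\tfrac d{ds}\abs X^2&=2\sigma\sS(X,X)+\scal{\D S,X}-\tfrac1s\abs X^2.
\end{align*}
The last line and the first equation in \eqref{HJ} give
\[
\tfrac d{ds}W+\tfrac3{2s}W=2\sigma\sS(X,X)-\ds S-\tfrac2sS.
\]
Inserting these formulas into \eqref{h} and using $\sigma\ds=\dt$, we arrive at
\begin{align*}
\tfrac d{ds}h+\tfrac3{2s}h&=-\abs{\D^2\bl}^2+2\sigma\scal{\sS,\D^2\bl}
+\tfrac1s(\Lap\bl-\sigma S)-\tfrac n{4s^2}\\
&\quad-\tfrac12\Box S+\sigma\scal{E,X}-(\Ric-\sS)(X,X).
\end{align*}
By \eqref{D}, this is \eqref{ident}.

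The solutions of \eqref{geo} are smooth in $(v,\lambda)$ up to $\lambda=0$.
Hence $\bl$ and $J/(2\lambda)^n$ are smooth in $\lambda$ near $0$, with values
$\abs v^2$ and $1$ at $\lambda=0$. This gives the limit of $\Phi$ and
$h=O(s^{-1/2})$. Integrating \eqref{ident} and using $\sD\geq0$, we get
$h\leq0$ on $(0,s_1)$. The endpoint $s_1$ is included by continuity of $\Phi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(b)]
By Lemma \ref{exist}, $A_s=\exp_s(\Omega_A)$ is compact and $A_{s_1}=A$. The
area formula, with the injectivity of $\exp_s$ for $s<s_1$, gives
\[
V(A,s_1)\leq\int_{\Omega_A}\Phi(v,s_1)\,dv,\qquad
V(A_s,s)=\int_{\Omega_A}\Phi(v,s)\,dv\quad(0<s<s_1).
\]
These integrals are finite, and the local statement follows from Lemma
\ref{jac}. The same argument with $M$ in place of $A$ shows that for $0<s<s_1$,
\begin{equation}\label{chain}
V(s_1)\leq\int_{\Omega(s_1)}\Phi(v,s_1)\,dv\leq\int_{\Omega(s_1)}\Phi(v,s)\,dv
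=V\big(\exp_s\Omega(s_1),s\big)\leq V(s).
\end{equation}
In the backwards case, $\Phi\leq\pi^{-n/2}e^{-\abs v^2}$ gives $V_b\leq1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(c)]
Suppose that $V(s_0)=V(s_1)<\infty$ with $0<s_0<s_1$. Then \eqref{chain} is a
chain of equalities for every $s\in[s_0,s_1)$. For such $s$, the set
$\exp_s\Omega(s_1)$ has full measure in $M$. Moreover,
$\Phi(v,s_0)=\Phi(v,s_1)$ for all $v$ in a subset $Z$ of full measure in
$\Omega(s_1)$. We may assume that every point of $Z$ is a density point of $Z$.

Let $v\in Z$. By Lemma \ref{jac}, $s^{3/2}h$ is non-increasing, starts from $0$
and vanishes on $(s_0,s_1)$. So on all of $(0,s_1)$ we have $h=0$ and
$\D^2\bl=\sigma\sS+g/2s$ along $\gamma_v$. The trace of this equation and
\eqref{h} give
\begin{equation}\label{sol}
S+\abs X^2=\bl/s.
\end{equation}
By \eqref{HJ}, $\bl$ is then constant along $\gamma_v$, that is,
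$\bl(v,s)=\abs v^2$. The pullback $\bar g=\exp_s^*g(s)$ satisfies at $v$
\[
\ds\bar g=\exp_s^*\big(2\D^2\bl-2\sigma\sS\big)=\bar g/s.
\]
Since $\bar g/s\to4g_p$ as $s\to0$, we get $\bar g=4s\,g_p$ at $v$. The smooth
function $\bl(\cdot,s)-\abs{\cdot}^2$ vanishes on $Z$, so its differential
vanishes at the density point $v$. Hence
$\abs X^2=\abs{d\bl}^2_{\bar g}=\abs v^2/s$, and \eqref{sol} shows that $S=0$
along $\gamma_v$ for $0<s<s_1$. For $s\in[s_0,s_1)$ the set $\exp_sZ$ is dense
in $M$. Therefore $S=0$ on $M\times[s_0,s_1]$.

In the forwards case, $V_f(s_0)=\pi^{-n/2}\int_Ze^{\abs v^2}dv$ is positive and
finite, so $Z$ has positive finite measure $\abs Z$. For $s\in[s_0,s_1)$ we
have $\vol(M,g(s))=\int_ZJ\,dv=(4s)^{n/2}\abs Z$. But $S=0$ means that the
volume is constant, a contradiction.

In the backwards case, $S=0$ at $\tau=s_0$. By \eqref{conseq}, Lemma \ref{mp}
applies to $G=-S$ on $\tau\in[\eps,s_0]$ for each small $\eps>0$, and gives
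$S\geq0$ for $0<\tau\leq s_0$. The supersolution $S$ has a zero on each of
these slices, namely on $\gamma_v$ for $v\in Z$. By the strong maximum
principle it vanishes identically there. Now \eqref{conseq} gives $\sS=0$ for
$\tau\in[0,s_1]$. So on this interval $g$ is a fixed complete metric with
$\Ric\geq0$, and $\ell_b=d^2(p,\cdot)/4\tau$. Let
$\theta(r)=\vol B(p,r)/(\omega_nr^n)$, where $\omega_n$ is the volume of the
Euclidean unit ball. Then
\[
V_b(\tau)=\frac{\omega_n}{2(4\pi)^{n/2}}\int_0^\infty
\theta(\sqrt\tau\,r)\,r^{n+1}e^{-r^2/4}\,dr.
\]
By the Bishop--Gromov theorem, $\theta$ is non-increasing. Hence
$V_b(s_0)=V_b(s_1)$ forces $\theta(\sqrt{s_0}\,r)=\theta(\sqrt{s_1}\,r)$ for all
$r>0$. Iterating this relation towards $r=0$ gives $\theta\equiv1$, so $(M,g)$
is Euclidean space.
\end{proof}

\end{document}
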